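\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{bigTheorem}{Theorem}
\newtheorem{bigDefinition}{Definition}
\renewcommand{\thebigTheorem}{\Alph{bigTheorem}}
\renewcommand{\thebigDefinition}{\Alph{bigDefinition}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
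\newcommand{\fk}{\mathfrak{k}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\tensor}{\otimes}
\newcommand{\cor}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coev}{coev}

\title{Quantum Subgroups of the Generic Skein Categories of Types A B C and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we classify the quantum subgroups of the Kauffman and HOMFLYPT skein categories whenever $q$ is not a root of unity and the twist is not of the form $\pm q^n$. Equivalently, we find all ways, up to negligible morphisms, of enlarging these skein theories by even or odd generators which slide under strands. We assume nothing about the number or valence of the generators, the dimensions of the hom spaces, semisimplicity, or unitarity. Exactly three families occur. They are the ones which interpolate conformal embeddings: Bergquist's Clifford BMW categories, the Hecke Clifford categories of Edie-Michell and Snyder, and Liu's family. The proof uses the Knizhnik Zamolodchikov equations in complex rank. The Gelfond Schneider theorem moves the problem to the large rank limit, where braid invariance forces Wick's formula for free fermions.
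\end{abstract}

\maketitle

\section{Introduction}

This paper determines all of the quantum subgroups of the Kauffman and HOMFLYPT skein theories at generic parameters. Three continuous families are known, and each of them interpolates an infinite series of conformal embeddings. We prove that there is no fourth family, and that there are no isolated examples either.

A connected \'etale algebra $A$ in a braided tensor category $C$ gives a tensor category $C_A$ of modules, called a quantum subgroup of $C$. In diagrams, one passes from $C$ to $C_A$ by adding generators attached to a wall behind the page, so that strands may pass over them but not under them. For $C=\mathcal C(\mathfrak g,k)$ the main examples come from conformal embeddings, as in the work of Xu \cite{Xu}.

The earliest continuous family is due to Liu \cite{Liu}. It arose from his classification of singly generated Yang Baxter planar algebras, and it interpolates the conformal embeddings
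\[
\V(\fsl_N,N\pm2)\subset \V(\fsl_{N(N\pm1)/2},1).
\]
Edie-Michell and Snyder \cite{EMS} then added a generator to the HOMFLYPT skein theory in order to interpolate
\[
\V(\fsl_N,N)\subset \V(\so_{N^2-1},1).
\]
The simple objects of the resulting Hecke Clifford categories were found by Edie-Michell and Wenzl \cite{EMW}. Most recently, Bergquist \cite{B} interpolated the adjoint conformal embeddings of types B, C and D by adding an odd dot to the Kauffman skein theory. This gave the Clifford BMW supercategories $CW_q(\sigma,\epsilon)$, where $\sigma,\epsilon\in\{\pm1\}$ and the twist is $\sigma\ii q^{-\epsilon}$, with $\ii=\sqrt{-1}$.

It is expected that no infinite family has been missed. A conjecture of Edie-Michell and Snyder, refined in \cite{EMK}, says that all but finitely many non-pointed \'etale algebras of type A are $1$-supertransitive, and that the $1$-supertransitive ones come from the series above. Edie-Michell and Katumba \cite{EMK} proved the second assertion, apart from two pairs $(N,k)$, and Bergquist \cite{B} suggests that it also holds in types B, C and D. The classifications in \cite{Liu} and \cite{EMK} both assume that a new morphism appears with four boundary points, and they proceed by computing in small hom spaces. Here we answer the corresponding question at generic parameters, in every classical type and for generators of every valence.

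\begin{bigDefinition}
Let $\Sk=\Sk(q,\theta)$ be the Kauffman or HOMFLYPT category with twist $\theta$. The parameters are \textbf{generic} if $q$ is not a root of unity and $\theta\notin\pm q^{\Z}$. An \textbf{extension} of $\Sk$ is a $\C$-linear monoidal supercategory containing $\Sk$ in its even part, with the same objects, such that $\End(\one)=\C$ and a strand slides over every morphism. A morphism is \textbf{negligible} if every closed diagram containing it is zero.
\end{bigDefinition}

The sliding condition is the relation (Half Braid) of \cite{B,EMS}. Note that generic parameters may be algebraic numbers.

\begin{bigTheorem}\label{thmA}
Let $\mathcal D$ be an extension of the Kauffman category at generic parameters, and let $\overline{\mathcal D}$ be its quotient by the negligible morphisms. Then either $\overline{\mathcal D}$ is the Kauffman category itself, or $\theta=\sigma\ii q^{-\epsilon}$ for some signs $\sigma,\epsilon$ and $\overline{\mathcal D}$ is $CW_q(\sigma,\epsilon)$ or its even part.
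\end{bigTheorem}

The full classification is easier to state in terms of algebras. At generic parameters $\Sk$ is semisimple. Its simple objects $V_\lambda$ are labeled by Young diagrams in the Kauffman case, and by pairs $\lambda=(\lambda^+,\lambda^-)$ of Young diagrams in the HOMFLYPT case. The \textbf{size} $|\lambda|$ is the total number of boxes.

\begin{bigDefinition}
A \textbf{quantum subgroup} of $\Sk$ is a commutative superalgebra $A$, which may be an arbitrary direct sum of objects of $\Sk$, such that $\Hom(\one\to A)=\C$ and the only graded ideals of $A$ are $0$ and $A$.
\end{bigDefinition}

Quantum subgroups correspond to extensions without non-zero negligible morphisms. We will see that non-trivial ones exist only on the curves $\theta=\pm\ii q^s$ in the following table. Here $V$ is the single strand, and the last two columns only serve to place the known examples.

\begin{center}
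\begin{tabular}{c|c|c|c|c|c}
Skein theory & $s$ & $W$ & $\Gamma$ & Interpolates & Found in\\\hline
Kauffman & $1$ & $V_{(1,1)}$ & $\Z/2\Z$ & $\V(\so_N,N-2)$ & \cite{B}\\\hline
Kauffman & $-1$ & $V_{(2)}$ & $\Z/2\Z$ & $\V(\so_N,N+2)$ & \cite{B}\\\hline
HOMFLYPT & $0$ & $V_{((1),(1))}$ & $\Z/2\Z$ & $\V(\fsl_N,N)$ & \cite{EMS}\\\hline
HOMFLYPT & $1$ & $\Lambda^2V\oplus\Lambda^2V^*$ & $\Z$ & $\V(\fsl_N,N-2)$ & \cite{Liu}\\\hline
HOMFLYPT & $-1$ & $S^2V\oplus S^2V^*$ & $\Z$ & $\V(\fsl_N,N+2)$ & \cite{Liu}
\end{tabular}
\end{center}

The substitution $q\mapsto-q^{-1}$ leaves the skein relations unchanged and swaps $s=1$ with $s=-1$, so these five rows describe three families. To each row we attach a set $Y_s$ of labels in Subsection~\ref{young}. The \textbf{charge} of $\lambda\in Y_s$ is the element of $\Gamma$ given by $|\lambda|/2$ when $\Gamma=\Z/2\Z$, and by $(|\lambda^+|-|\lambda^-|)/2$ when $\Gamma=\Z$.

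\begin{bigTheorem}\label{thmB}
Let $(q,\theta)$ be generic.
\begin{enumerate}
\item If $\theta$ is not $\pm\ii q^s$ for a row of the table, then $\one$ is the only quantum subgroup of $\Sk$.
\item If $\theta=\pm\ii q^s$ for a row of the table, then there is a quantum subgroup
\[
\F=\bigoplus_{\lambda\in Y_s}V_\lambda
\]
which is generated by an odd copy of $W$ and graded by charge. Up to isomorphism, the quantum subgroups of $\Sk$ are $\one$ and the subalgebras $\F^H=\bigoplus_{\gamma\in H}\F^\gamma$, where $H$ is a subgroup of $\Gamma$.
\end{enumerate}
\end{bigTheorem}

We call $\F$ the \textbf{free fermion algebra}. Its existence is in essence due to \cite{Liu,EMS,B}, although we include a uniform construction. The new content of Theorem~\ref{thmB} is that the list is complete. In particular, every non-trivial quantum subgroup has a new morphism with four boundary points, so at generic parameters the low valence hypothesis of the earlier classifications is automatic.

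Some restriction on the parameters is necessary. At $q=1$ there is a vast supply of extensions \cite{Meir}, and at roots of unity there are sporadic quantum subgroups such as the one coming from $\V(\fsl_2,28)\subset\V(\mathfrak g_2,1)$. We make no claim about non-generic parameters, and in particular we do not prove the conjecture of \cite{EMK} on fusion categories.

Our method is to replace small hom spaces by very large ones. Closed diagrams containing many copies of a generator define a vector fixed by a pure braid group, and such vectors turn out to be extremely rare.

\begin{bigTheorem}\label{thmC}
Let $(q,\theta)$ be generic, and let $V_\lambda\ne\one$ have twist $\pm1$. For all sufficiently large $r$, the pure braid group on $2r$ strands fixes at most a one dimensional subspace of
\[
\Hom\big((V_\lambda\tensor V_\lambda^*)^{\tensor r}\to\one\big).
\]
This subspace is zero unless $\theta=\pm\ii q^s$ and $\lambda\in Y_s$ for a row of the table.
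\end{bigTheorem}

To prove this we compare the braid group action with the monodromy of the Knizhnik Zamolodchikov (KZ) equations. The former is algebraic in $q$, while the latter equations are algebraic in $\hbar=\log q/\pi\ii$. At least one of these two numbers is transcendental, so automorphisms of $\C$ allow us to move $\hbar$ close to zero. We borrow this use of the Gelfond Schneider theorem from Simpson's work on rank one local systems \cite{Simpson}. As $\hbar\to0$ the loop value tends to infinity, and to first order the monodromy acts by switching two edges of a graph. A large graph of bounded valence has edges which are far apart. Switching them shows that strands must travel in pairs, and that these pairs contract like fermions. Thus free fermions, which are the hypothesis of the symmetric space theorem of Goddard, Nahm and Olive \cite{GNO}, appear here as the conclusion.

\section*{AI Disclosure}
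This paper was written by an AI system. The proofs use no computer calculations.

\section{Preliminaries}

\subsection{Skein Theory of Types A B C and D}

\begin{definition}
Let $q,\theta\in\C^\times$ with $q^2\neq1$. Write $R$ for the positive crossing and $E$ for the cup-cap. The \textbf{Kauffman category} is the category of linear combinations of framed unoriented tangles, modulo
\[
R-R^{-1}=(q-q^{-1})(1-E),\qquad \text{positive curl}=\theta,\qquad \text{loop}=\delta=1+\frac{\theta-\theta^{-1}}{q-q^{-1}}.
\]
The \textbf{HOMFLYPT category} is defined in the same way using oriented tangles, with $R-R^{-1}=q-q^{-1}$ and $\delta=(\theta-\theta^{-1})/(q-q^{-1})$. In both cases $\Sk(q,\theta)$ denotes the additive and idempotent completion.
\end{definition}

From now on the parameters of $\Sk$ are generic. Let $\ct(\lambda)$ be the sum of the contents of all boxes of $\lambda$. The dual label $\lambda^*$ is $\lambda$ in the Kauffman case and $(\lambda^-,\lambda^+)$ in the HOMFLYPT case. We recall the following standard facts.

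\begin{proposition}[\cite{Wenzl,BB,Brundan}]\label{skeinFacts}
The ribbon category $\Sk$ is semisimple with simple objects $V_\lambda$, and the following hold.
\begin{enumerate}
\item The maps from $\one$ to a tensor product of strands have a basis with one tangle for each pairing of the boundary points (compatible with orientations). Each basis element may be taken to be a braid applied to a row of cups.
\item The idempotents defining the $V_\lambda$ have coefficients in $\Q(q,\theta)$. Their denominators are products of factors $q$, $\theta$, $q^{2a}-1$ with $a\ne0$, and $\theta^2q^{2a}-1$.
\item The fusion rules are those of $O_N$, respectively $GL_N$, for large $N$.
\item The twist on $V_\lambda$ is $\theta_\lambda=\theta^{|\lambda|}q^{2\ct(\lambda)}$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{twists}
The simple summands of $V_\lambda\tensor V$ have distinct twists, as do those of $V_\lambda\tensor V^*$. The double braiding on $V_\lambda\tensor V_\mu$ acts by a scalar different from $1$ on any simple summand of size $|\lambda|+|\mu|-2$.
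\end{lemma}
\begin{proof}
Adding a box of content $c$ multiplies the twist by $\theta q^{2c}$, and removing one divides it by the same number. These factors are distinct because $q$ is not a root of unity and $\theta^2\notin q^{2\Z}$. In the second statement the scalar is $\theta_\nu/\theta_\lambda\theta_\mu\in\theta^{-2}q^{2\Z}$.
\end{proof}

By the stable tensor product rules \cite{Koike}, a summand of size $|\lambda|+|\mu|-2$ exists whenever a strand of $\lambda$ can be capped off with a strand of $\mu$. In the Kauffman case this means that $\lambda$ and $\mu$ are non-empty. In the HOMFLYPT case it means that $\lambda^+$ and $\mu^-$, or $\lambda^-$ and $\mu^+$, are non-empty.

\subsection{Categorical Background}\label{background}

We briefly recall the usual dictionary between extensions and algebras; compare \cite[Section 2]{EMS}. Given an extension $\mathcal D$, semisimplicity of $\Sk$ gives an object $A$ with $\Hom(Z\to A)=\Hom_{\mathcal D}(Z\to\one)$ for all $Z\in\Sk$. Juxtaposition makes $A$ a superalgebra, and the sliding condition together with the super interchange rule says that $A$ is commutative. Conversely, the free modules over any commutative superalgebra form a monoidal supercategory in which strands slide over every morphism. Tensor ideals correspond to ideals of $A$.

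Suppose that $\Hom(\one\to A)=\C$, and let $\varepsilon:A\to\one$ be the projection. Every proper ideal lies in $\ker\varepsilon$. Hence $A$ has a unique maximal ideal. It corresponds to the negligible morphisms, and the quotient by it is a quantum subgroup.

\begin{definition}
A \textbf{field} of label $\lambda$ is a non-zero morphism $\phi:V_\lambda\to A$ with image in the even or the odd part of $A$. We write $\phi_1\cdots\phi_n:V_{\lambda_1}\tensor\cdots\tensor V_{\lambda_n}\to A$ for a product of fields. Their \textbf{correlator} is $\cor{\phi_1\cdots\phi_n}=\varepsilon\circ(\phi_1\cdots\phi_n)$. Two fields $\phi,\phi'$ of labels $\lambda,\lambda^*$ form a \textbf{dual pair} if $\phi\phi'\circ\coev$ is the unit of $A$.
\end{definition}

\begin{lemma}\label{fields}
Let $A$ be a quantum subgroup.
\begin{enumerate}
\item Composing a correlator with a braid gives the correlator of the permuted fields, multiplied by the Koszul sign. In particular correlators are fixed by pure braids.
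\item Every field $\phi$ belongs to a dual pair $(\phi,\phi')$, and $\phi'$ has the parity of $\phi$.
\item A dual pair in adjacent positions of a correlator is deleted by composing with $\coev$. If the pair appears in the opposite order, the same holds up to a non-zero scalar.
\item If $V_\nu$ lies in the image of $\phi_1\phi_2$, then $\theta_\nu=\theta_{\lambda_1}\theta_{\lambda_2}$. In particular, every field has twist $\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is commutativity. For (2), the image of $V_\lambda\tensor A\to A$ is a non-zero ideal, so it contains the unit. Part (3) follows from associativity and (1). For (4), the product $\phi_1\phi_2$ is unchanged by the double braiding. The last claim follows by taking a dual pair and $V_\nu=\one$.
\end{proof}

\subsection{Some Young Diagram Combinatorics}\label{young}

For a strict partition $\mu$, let $D(\mu)$ be its doubling, which is the Young diagram with Frobenius coordinates $(\mu_1-1,\mu_2-1,\dots\mid\mu_1,\mu_2,\dots)$.

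\begin{definition}
In the Kauffman case, $Y_1$ is the set of all $D(\mu)$. In the HOMFLYPT case, $Y_1$ is the set of all pairs $(D(\mu),D(\mu'))$, and $Y_0$ is the set of all pairs $(\alpha,\alpha^t)$ with $\alpha$ a Young diagram. In both cases $Y_{-1}$ is obtained from $Y_1$ by transposing every diagram.
\end{definition}

Summing contents over diagonal hooks gives
\begin{equation}\label{content}
2\ct(\lambda)=-s|\lambda|\qquad(\lambda\in Y_s).
\end{equation}
Thus a non-empty label belongs to at most one $Y_s$. Also, if $\theta=\pm\ii q^s$ and $\lambda\in Y_s$, then $\theta_\lambda=(-1)^{|\lambda|/2}$.

Let $X_\lambda$ be a set of $|\lambda|$ points. In the HOMFLYPT case we declare $|\lambda^+|$ of them positive and the rest negative. \emph{In the Kauffman case, all conditions on signs of points are to be ignored.} Let $G_\lambda$ be the group of sign preserving permutations of $X_\lambda$, and let $[\lambda]$ be its irreducible representation labeled by $\lambda$.

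A \textbf{coupling} of $X_\lambda$ is a partition into two element sets, called couples. A couple is \textbf{mixed} if its points have opposite signs, and \textbf{pure} otherwise; in the Kauffman case every couple is pure. Order the two points of each couple, with the positive point first in a mixed couple. The stabilizer of a coupling is then generated by \textbf{flips} of pure couples and by order preserving \textbf{exchanges} of two couples.

\begin{lemma}\label{induced}
Consider a coupling of $X_\lambda$ whose couples are all pure if $s=\pm1$, and all mixed if $s=0$. Let $\chi_s$ be the character of its stabilizer which sends exchanges to $-1$ and flips to $-s$. The multiplicity of $[\lambda]$ in the representation of $G_\lambda$ induced from $\chi_s$ is $1$ if $\lambda\in Y_s$, and $0$ otherwise.
\end{lemma}
\begin{proof}
By Schur Weyl duality, this restates the decompositions into Schur functors
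\[
\Lambda(\Lambda^2L)=\bigoplus_\mu S_{D(\mu)}L,\qquad \Lambda(S^2L)=\bigoplus_\mu S_{D(\mu)^t}L,\qquad \Lambda(L\tensor L')=\bigoplus_\alpha S_\alpha L\tensor S_{\alpha^t}L'
\]
for vector spaces $L,L'$. See \cite[Sections I.4 and I.5]{Mac}.
\end{proof}

\section{The KZ Equations in Complex Rank}

\subsection{Matchings}

Fix labels $\bl=(\lambda_1,\dots,\lambda_n)$. Take disjoint sets $X_j=X_{\lambda_j}$, which we call \textbf{clusters}. Put $G=\prod_jG_{\lambda_j}$, and let $[\bl]$ be the outer tensor product of the $[\lambda_j]$.

\begin{definition}
A \textbf{matching} $\pi$ is a partition of $\bigsqcup_jX_j$ into two element sets, called strands, such that each strand joins points of opposite signs in different clusters. Let $n_{jk}(\pi)$ be the number of strands between $X_j$ and $X_k$. Let $M$ be the Hilbert space with the matchings as an orthonormal basis, and put $M_\bl=\Hom_G([\bl]\to M)$.
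\end{definition}

We regard $n_{jk}$ as a diagonal operator on $M$. If $xx'$ and $yy'$ are different strands of $\pi$, then $(xy)\pi$ is obtained by replacing them with $yx'$ and $xy'$, and $E_{xy}\pi$ is obtained by replacing them with $xy$ and $x'y'$. A result which is not a matching is read as zero. For $j\neq k$ define
\[
\Sigma_{jk}\pi=\sum_{\substack{x\in X_j,\ y\in X_k\\ xy\notin\pi}}\big((xy)\pi-E_{xy}\pi\big).
\]
These operators commute with $G$, so they act on $M_\bl$. Let $\Sigma^0_{jk}$ be the part of $\Sigma_{jk}$ which preserves $n_{jk}$.

\begin{lemma}\label{matrix}
Every operator $\Sigma_{il}$ changes $n_{jk}$ by at most one. The matrix $\Sigma^0_{jk}$ is symmetric. If its $(\pi',\pi)$ entry is non-zero, then $\pi$ and $\pi'$ have the same number of strands between any two clusters once $X_j$ and $X_k$ are merged.
\end{lemma}
\begin{proof}
Only two strands are changed. If both run between $X_j$ and $X_k$ before the change, then both do afterwards, and conversely. This proves the first claim.

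The other two claims are clear for the terms $(xy)\pi$. Suppose $\pi$ and $\pi'$ differ in exactly two strands. The number of terms $E_{xy}\pi$ equal to $\pi'$ is the number of strands of $\pi'\setminus\pi$ between $X_j$ and $X_k$. This is symmetric in $\pi$ and $\pi'$ when $n_{jk}(\pi)=n_{jk}(\pi')$. Finally, $E_{xy}$ preserves $n_{jk}$ only if $x'\in X_k$ or $y'\in X_j$, and then it acts as a transposition inside one cluster.
\end{proof}

Let $\fk=\so_N$ and $\tau=N-1$ in the Kauffman case, and let $\fk=\gl_N$ and $\tau=N$ in the HOMFLYPT case. Let $L_\lambda$ be the irreducible $\fk$-module labeled by $\lambda$. It is the multiplicity space of $[\lambda]$ in the tensor space on $X_\lambda$ modulo the images of all cups. So for large $N$, classical invariant theory identifies $M_\bl$ with $(L_{\lambda_1}\tensor\cdots\tensor L_{\lambda_n})^\fk$. On two strands the split Casimir is the transposition minus the cup-cap, keeping only the term allowed by orientations in the case of $\gl_N$. Its action on the factors $j$ and $k$ is therefore
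\[
\Omega_{jk}=\Sigma_{jk}-\tau n_{jk}.
\]

\begin{definition}
For $\hbar,u\in\C$, let $KZ(\hbar,u)$ be the system
\[
d\Psi=\sum_{j<k}(\hbar\Sigma_{jk}-un_{jk})\,d\log(z_j-z_k)\,\Psi
\]
for functions $\Psi$ of distinct points $z_1,\dots,z_n\in\C$ with values in $M_\bl$.
\end{definition}

For $u=\hbar\tau$ this is the usual KZ system of $\fk$. Flatness is a polynomial condition on $(\hbar,u)$, so it holds for all $\hbar$ and $u$.

\subsection{Deligne Interpolation}

Put $H_\bl=\Hom(\one\to V_{\lambda_1}\tensor\cdots\tensor V_{\lambda_n})$. Correlators belong to the dual space $H_\bl^*$.

\begin{proposition}\label{KD}
Suppose that $q=e^{\pi\ii\hbar}$ and $\theta=e^{\pi\ii u}$ are generic. Then $H_\bl$ and the monodromy of $KZ(\hbar,u)$ have the same composition factors as representations of the pure braid group. The same holds for the full braid group acting on $\Hom(\one\to Z^{\tensor n})$, for any object $Z$ of $\Sk$.
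\end{proposition}
\begin{proof}
It suffices to compare the traces of a fixed braid. Let $f(\hbar,\tau)$ be the trace of its monodromy for $KZ(\hbar,\hbar\tau)$. This function is entire, and its Taylor coefficients in $\hbar$ are polynomials in $\tau$. By Proposition~\ref{skeinFacts}, the trace on the skein side is a ratio $a(q,\theta)/b(q,\theta)$ of Laurent polynomials, where $b$ does not vanish at generic parameters.

For large $N$, setting $\theta=q^\tau$ identifies $H_\bl$ with the corresponding space of $U_q(\fk)$-invariants \cite{Wenzl,Brundan}. The Kohno Drinfeld theorem \cite{Kohno,Drinfeld} says that, over $\C[[\hbar]]$, braids act on this space as they do by KZ monodromy. Hence
\[
a(e^{\pi\ii\hbar},e^{\pi\ii\hbar\tau})=b(e^{\pi\ii\hbar},e^{\pi\ii\hbar\tau})\,f(\hbar,\tau)
\]
for all large integers $\tau$. Each Taylor coefficient of this identity is polynomial in $\tau$, so the identity holds for all $\tau\in\C$. Now take $\tau=u/\hbar$.
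\end{proof}

\subsection{Conjugation and Specialization}

Let $\mult(\hbar,u)$ be the number of trivial composition factors in the monodromy of $KZ(\hbar,u)$.

\begin{proposition}\label{conjugation}
Let $u_0,s\in\Q$, and suppose that $q=e^{\pi\ii\hbar}$ and $\theta=e^{\pi\ii(u_0+s\hbar)}$ are generic. Then for every transcendental number $\hbar'$,
\[
\mult(\hbar,u_0+s\hbar)=\mult(\hbar',u_0+s\hbar').
\]
\end{proposition}
\begin{proof}
The connection $KZ(\hbar,u)$ has regular singularities. Regular connections are closed under subquotients, and they form a category equivalent to that of local systems \cite[Chapter II]{Deligne}. So $\mult(\hbar,u)$ is the number of composition factors isomorphic to $(\mathcal O,d)$ in the category of algebraic flat connections. Since $M_\bl$, $\Sigma_{jk}$ and $n_{jk}$ are defined over $\Q$, this number is unchanged when a field automorphism of $\C$ is applied to $(\hbar,u)$. This proves the proposition when $\hbar$ is transcendental.

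Suppose that $\hbar$ is algebraic. It is irrational, as $q$ is not a root of unity. By the Gelfond Schneider theorem \cite{Baker}, $q=(-1)^\hbar$ is transcendental. Choose $\hbar''$ such that both $\hbar''$ and $e^{\pi\ii\hbar''}$ are transcendental, and let $b$ be the denominator of $s$. There is an automorphism of $\C$ over $\overline\Q$ which sends $e^{\pi\ii\hbar/b}$ to $e^{\pi\ii\hbar''/b}$. It carries the representation $H_\bl$ at $(q,\theta)$ to the one at $(e^{\pi\ii\hbar''},e^{\pi\ii(u_0+s\hbar'')})$. By Proposition~\ref{KD} we may therefore replace $\hbar$ by $\hbar''$, and the first case applies.
\end{proof}

\section{Braid Invariant Vectors}

We now prove Theorem~\ref{thmC}. Fix $\lambda\neq\emptyset$ with $\theta_\lambda=\pm1$, put $d=|\lambda|$, and let $\bl=(\lambda,\lambda^*,\dots,\lambda,\lambda^*)$ have length $n=2r$. Write $q=e^{\pi\ii\hbar}$ and $\theta=e^{\pi\ii u}$. The condition on the twist says that
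\[
u=u_0+s\hbar,\qquad\text{where } s=-2\ct(\lambda)/d\ \text{ and }\ u_0\in\tfrac1d\Z.
\]

We may assume that $u_0\notin\Z$. Indeed, if $u_0\in\Z$ then $s\notin\Z$, because the parameters are generic. Multiplying every crossing by $-1$ replaces $(q,\theta)$ by $(-q,-\theta)$, and affects neither the action of pure braids nor the statement of the theorem. This replaces $(\hbar,u)$ by $(\hbar+1,u+1)$, and hence $u_0$ by $u_0+1-s$.

Let $m\ge2$ be the denominator of $u_0$. Call a matching \textbf{divisible} if $m$ divides every $n_{jk}$.

\subsection{The Large Rank Limit}

For a matching $\pi$ put
\[
\Phi_\pi=\prod_{j<k}(z_j-z_k)^{-u_0n_{jk}(\pi)}.
\]
This is a rational function when $\pi$ is divisible. For each pair $\{j,k\}$ fix a point $p_{jk}\in\C^n$ which lies on the diagonal $z_j=z_k$ and on no other diagonal.

\begin{definition}
Let $\Nn\subset M$ be the $G$-module of vectors $\sum_\pi F(\pi)\pi$ which are supported on divisible matchings and satisfy
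\begin{equation}\label{residue}
\sum_{x\in X_j,\ y\in X_k}F((xy)\pi')\,\Phi_{(xy)\pi'}(p_{jk})=0
\end{equation}
for all $j\ne k$ and all matchings $\pi'$ with $n_{jk}(\pi')=0$. The sum is over points $x,y$ of the same sign.
\end{definition}

\begin{proposition}\label{limit}
The dimension of the space of pure braid invariants in $H_\bl^*$ is at most the multiplicity of $[\bl]$ in $\Nn$.
\end{proposition}
\begin{proof}
By Propositions~\ref{KD} and~\ref{conjugation}, this dimension is at most the common value $t$ of $\mult(h,u_0+sh)$ over all transcendental $h$. We let $h$ tend to zero.

Let $\Phi$ be the diagonal matrix with entries $\Phi_\pi$, with a branch of each $(z_j-z_k)^{-u_0}$ chosen at a base point. Substituting $\Psi=\Phi\Psi'$ turns $KZ(h,u_0+sh)$ into
\[
d\Psi'=h\,\eta\,\Psi',\qquad \eta=\sum_{j<k}\Phi^{-1}(\Sigma_{jk}-sn_{jk})\Phi\,d\log(z_j-z_k).
\]
In these coordinates the monodromy along a loop $\gamma$ is
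\[
\rho_h(\gamma)=\rho_0(\gamma)\Big(1+h\int_\gamma\eta+O(h^2)\Big),
\]
where $\rho_0$ is the monodromy of $\Phi$. Let $\gamma_{jk}$ be a loop which runs to a point near $p_{jk}$, moves $z_j$ once around $z_k$, and returns. Then $\rho_0(\gamma_{jk})=e^{-2\pi\ii u_0n_{jk}}$, so $\rho_0(\gamma_{jk}^m)=1$.

Consider the integral of $\eta$ along $\gamma_{jk}^m$. The outward and return paths cancel, leaving $m$ turns around a small circle. By Lemma~\ref{matrix}, an entry of $\eta$ which changes $n_{jk}$ is $(z_j-z_k)^{\pm u_0}$ times a meromorphic form. It is a series in non-integer powers, so it has a primitive which returns to itself after $m$ turns, and its integral is zero. The remaining entries contribute their residues. Hence
\[
\lim_{h\to0}\frac{\rho_h(\gamma_{jk}^m)-1}{2\pi\ii mh}=T_{jk},\qquad\text{where}\quad T_{jk}=\big(\Phi^{-1}\Sigma^0_{jk}\Phi\big)(p_{jk})-sn_{jk}.
\]
If the $(\pi',\pi)$ entry of $\Sigma^0_{jk}$ is non-zero, then $\Phi_\pi/\Phi_{\pi'}$ has absolute value one at $p_{jk}$, by Lemma~\ref{matrix}. As $\Sigma_{jk}^0$ is real and symmetric, $T_{jk}$ is Hermitian.

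Choose transcendental numbers $h\to0$, and a composition series of $M_\bl$ for each $\rho_h$. After passing to a subsequence, the dimensions of the terms and the positions of the trivial factors are constant, and the flags converge. The limit flag is stable under all of the operators $T_{jk}$ and $\rho_0(\gamma_{jk})-1$, and it has $t$ one dimensional subquotients on which they all vanish. These operators generate an algebra which is closed under adjoints, and which therefore acts semisimply. So their common kernel in $M_\bl$ has dimension at least $t$.

Finally, their common kernel in $M$ lies in $\Nn$. The operators $\rho_0(\gamma_{jk})-1$ force the support to be divisible, and \eqref{residue} is the $\pi'$ coordinate of the equation $T_{jk}F=0$.
\end{proof}

\subsection{Switching Strands}

Two edges of a graph are \textbf{distant} if their four endpoints are distinct and no edge joins an endpoint of one to an endpoint of the other. We apply this to the strands of a matching by viewing the clusters as vertices. All valences are at most $d$, so a given edge is distant from all but boundedly many others.

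\begin{lemma}\label{switch}
Let $\pi$ be divisible. Let $x\in X_j$ and $y\in X_k$ be points of the same sign on distant strands, joined to $X_i$ and $X_l$ respectively. Let $F\in\Nn$. If $m\ge3$ then $F(\pi)=0$. If $m=2$ then
\begin{equation}\label{wick}
F(\pi)\Phi_\pi(p_{jk})+\sum_{\pi''}F(\pi'')\Phi_{\pi''}(p_{jk})=0,
\end{equation}
where the sum is over $\pi''=(x_1y_1)(xy)\pi$, with $x_1\in X_j\setminus\{x\}$ and $y_1\in X_k\setminus\{y\}$ points of the same sign which $\pi$ joins to $X_i$ and $X_l$ respectively.
\end{lemma}
\begin{proof}
Apply \eqref{residue} to $\pi'=(xy)\pi$. This matching has $n_{jk}=0$ and $n_{ik}=n_{jl}=1$. If $(x_1y_1)\pi'$ is divisible, then the transposition must change both $n_{ik}$ and $n_{jl}$. So $\pi'$ joins one of $x_1\in X_j$ and $y_1\in X_k$ to $X_i$, and the other to $X_l$. If $y_1$ is joined to $X_i$, then $(x_1,y_1)=(x,y)$ and we recover $\pi$. Otherwise the resulting matching has $n_{ik}=n_{jl}=2$, and it is divisible exactly when $m=2$.
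\end{proof}

In order to iterate this relation we need a version of the familiar fact that graphs with given degrees are connected by switchings \cite{Hakimi}. Fix $n$ vertices, each carrying between $1$ and $d$ labeled half-edges, possibly with signs. By a \textbf{graph} we mean a pairing of the half-edges with no loops or multiple edges, joining opposite signs if signs are present. A \textbf{move} transposes two half-edges of the same sign which lie on distant edges. The inverse of a move is a move.

\begin{lemma}\label{connected}
If $n$ is sufficiently large in terms of $d$, then any two graphs are related by moves.
\end{lemma}
\begin{proof}
First suppose that $\G\ne\G'$ agree outside a set $Q_0$ of $2a$ half-edges, and that $n$ is large in terms of $a$ and $d$. Choose $a+2$ pairwise distant common edges whose endpoints are neither equal nor adjacent to a vertex of $Q_0$. Let $e_+,e_-$ be the halves of one of them, put $Q=Q_0\cup\{e_+,e_-\}$, and let $Q'$ consist of the halves of the other $a+1$. Switch each edge of $\G$ inside $Q$ with a different edge inside $Q'$. These are moves, and they lead to a graph which matches $Q$ with $Q'$. Do the same for $\G'$. In any graph of this form, transposing $e_+$ or $e_-$ with an element of $Q_0$ of the same sign is a move. Such transpositions generate all sign preserving permutations of $Q$. Hence $\G$ and $\G'$ are related by moves.

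Now suppose that $\G$ and $\G'$ differ in more than $a_0$ edges, where $a_0$ is large in terms of $d$. Pick an edge $e$ of $\G'\setminus\G$. Delete from $\G$ the edges which share a half-edge with $e$ or are parallel to $e$. There are at most three, and none belongs to $\G'$. Insert $e$. This leaves two or four loose half-edges, equally many of each sign. Cut one or two mutually distant edges of $\G\setminus\G'$ which are far from the vertices involved, and attach the loose half-edges to the new ends. The result is a graph which shares more edges with $\G'$ than $\G$ does, and which differs from $\G$ in at most five edges. The lemma follows by induction, using the first paragraph with $a\le\max(a_0,5)$.
\end{proof}

\begin{proposition}\label{structure}
Let $n$ be sufficiently large. The multiplicity of $[\bl]$ in $\Nn$ is at most one. It is zero unless $m=2$ and $\lambda\in Y_{s'}$ for some row $s'$ of the table.
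\end{proposition}
\begin{proof}
Given a point $x$, we can always find a distant strand, and one of its ends has the sign of $x$. So $\Nn=0$ if $m\geq3$, by Lemma~\ref{switch}. Suppose that $m=2$. Let $\ell_\pi\in\Nn^*$ be the functional $F\mapsto F(\pi)$, so that $g\ell_\pi=\ell_{g\pi}$ for $g\in G$.

\emph{Step 1: Double strands.} Call $\pi$ \textbf{doubled} if every $n_{ij}(\pi)$ is $0$ or $2$. If some $n_{ij}(\pi)\ge4$, then \eqref{wick} writes $\ell_\pi$ in terms of matchings with a smaller value of $\sum_{i<j}\max(n_{ij}-2,0)$. Hence the $\ell_\pi$ with $\pi$ doubled span $\Nn^*$.

A doubled matching determines a coupling of every cluster, and a graph whose half-edges are the couples and whose edges are the double strands. The two ends of a double strand are both pure or both mixed. Suppose that both kinds of double strand occur. By comparing one of each kind with a third which is distant from both, we find two distant double strands of different kinds. For these the sum in \eqref{wick} is empty, so $\ell_\pi=0$. We may therefore restrict to couplings which are entirely pure or entirely mixed. The group $G$ is transitive on the couplings of each kind.

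\emph{Step 2: The Pfaffian sign.} Fix such a coupling, and give a pure couple the sign of its points. Order all of the couples compatibly with the order of the clusters. Since $2u_0$ is odd, there is a skew symmetric matrix indexed by couples, whose entry for a couple in $X_i$ and a couple in $X_j$ is $(z_i-z_j)^{-2u_0}$ if $i\ne j$, and $0$ if $i=j$. The term of its Pfaffian indexed by the graph of $\pi$ is $\sgn(\pi)\Phi_\pi$, for a sign $\sgn(\pi)$. This term changes sign if we transpose two couples located at the same value of $z$.

Let $\pi''$ be obtained from $\pi$ by a move, carried out using any sign preserving bijection between the two couples. Then \eqref{wick} has just the two terms $\pi$ and $\pi''$, and $\sgn(\pi'')\Phi_{\pi''}=-\sgn(\pi)\Phi_\pi$ at $p_{jk}$. Therefore
\begin{equation}\label{move}
\sgn(\pi)\ell_\pi=\sgn(\pi'')\ell_{\pi''}.
\end{equation}

\emph{Step 3: Flips.} Suppose that the coupling is pure. A move can then be carried out using either of two bijections, and the two results differ by flipping both of the new double strands. By \eqref{move}, flipping two distant double strands does not change $\ell_\pi$. Using a third which is distant from both, the same is true for any two. Let $\bar\pi$ be $\pi$ with any one double strand flipped, and put $\ell^{s'}_\pi=\ell_\pi-s'\ell_{\bar\pi}$ for $s'=\pm1$. These functionals span the same space as the $\ell_\pi$. They satisfy \eqref{move}, and every flip multiplies them by $-s'$. If the coupling is mixed, we put $\ell^0_\pi=\ell_\pi$.

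\emph{Step 4: Conclusion.} In the mixed case, a doubled matching with the given coupling is determined by its graph. In the pure case it is determined by its graph up to flips, and we normalize it by joining first points to first points. By Lemma~\ref{connected} and \eqref{move}, $\sgn(\pi)\ell^{s'}_\pi$ is the same for all normalized $\pi$. An exchange of two couples in one cluster preserves the normalization and changes $\sgn(\pi)$, so it multiplies this functional by $-1$.

Thus $\Nn^*$ is generated as a $G$-module by at most one functional for each row $s'$, on which the stabilizer of the coupling acts by $\chi_{s'}$ in every cluster. The proposition now follows from Lemma~\ref{induced}, since $\lambda$ lies in at most one $Y_{s'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Propositions~\ref{limit} and~\ref{structure} bound the dimension by one. If it equals one, then $m=2$ and $\lambda\in Y_{s'}$ for some row. By \eqref{content} we have $s=s'$, and so $\theta=e^{\pi\ii u_0}q^s=\pm\ii q^s$.
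\end{proof}

\subsection{Consequences for Quantum Subgroups}

\begin{corollary}\label{unique}
Let $A\neq\one$ be a quantum subgroup. Then $\theta=\pm\ii q^s$ for a row of the table, and the following hold.
\begin{enumerate}
\item Every label occurring in $A$ lies in $Y_s$, and $A$ is graded by charge.
\item If $(\phi_1,\phi_1'),\dots,(\phi_r,\phi_r')$ are dual pairs of the same label $\lambda\neq\emptyset$, then $\cor{\phi_1\phi_1'\cdots\phi_r\phi_r'}$ is non-zero and depends only on $\lambda$ and $r$. In particular it does not depend on $A$.
\item $A$ is multiplicity free.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{fields}, the correlator in (2) is fixed by pure braids and takes the value $1$ on $\coev^{\tensor r}$. For large $r$, Theorem~\ref{thmC} says that there is at most one such vector, that $\theta=\pm\ii q^s$, and that $\lambda\in Y_s$. The integer $s$ is determined by $(q,\theta)$. For small $r$ we append more dual pairs, and then delete them using Lemma~\ref{fields}(3). This proves (2).

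When $\Gamma=\Z$, the charge comes from a grading of $\Sk$. When $\Gamma=\Z/2\Z$, it is determined by the twist, so Lemma~\ref{fields}(4) applies. This proves (1).

Suppose that $V_\lambda$ occurs more than once. Then there are dual pairs $(\phi_1,\phi_1')$ and $(\phi_2,\phi_2')$ of label $\lambda$ with $\phi_1'\phi_2\circ\coev=0$. By (2), $\cor{\phi_1\phi_1'\phi_2\phi_2'}=\cor{\phi_1\phi_1'\phi_1\phi_1'}$. Composing with a cup in the two middle positions kills the left side but not the right side, a contradiction.
\end{proof}

\section{The Free Fermion Algebras}

For the rest of the paper we fix a row of the table and assume that $\theta=\pm\ii q^s$. Let $B=\bigoplus_nB_n$ be the quotient of the tensor algebra on $W$ by the ideal generated by the image of $1+R_{W,W}$. Declaring $W$ to be odd makes $B$ a commutative superalgebra. Let $U$ be a simple summand of $W$, and let $\omega:\one\to B_2$ be the image of $\coev_U$. It spans $\Hom(\one\to B_2)$.

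\subsection{Evaluability and Consistency}

The first lemma is the evaluation algorithm of \cite{B}, adapted to all five rows.

\begin{lemma}\label{evaluable}
The algebra $\Hom(\one\to B)$ is spanned by the powers of $\omega$.
\end{lemma}
\begin{proof}
By semisimplicity it is enough to show that $B/(\omega)$ has no invariants of positive degree. Such an invariant is a combination of closed diagrams in the category of free $B/(\omega)$-modules. These are links decorated with at least one two-valent dot, where a dot is the projection of two strands onto $W$. Dots slide under strands, and up to non-zero scalars they also slide around cups and caps and past each other in height.

Two adjacent dots on a strand give a map from two strands to $B_2/(\omega)$. This map is zero, because $B_2$ has no summand of size two by Lemma~\ref{twists}. Now induct on the number of crossings. By the skein relation we are free to change crossings. If a component carries two or more dots, we change crossings as needed in order to slide two of them together, which gives zero. If a component carries exactly one dot, we make it pass over all other components and shrink it to a neighborhood of its dot. There it is a morphism $\one\to W$, which is again zero.
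\end{proof}

\begin{lemma}\label{consistent}
For every even $n$ we have $\Hom(\one\to B_n)\ne0$.
\end{lemma}
\begin{proof}
We must show that the sign representation of the braid group is a quotient of $H=\Hom(\one\to W^{\tensor n})$. By complex conjugation we may take $\theta=\ii q^s$.

We first show that it is a composition factor, using the free fermion solution of the KZ equations \cite{GNO}. Let $\mathfrak p$ be the $\fk$-module corresponding to $W$. In the five rows, $\fk\oplus\mathfrak p$ is a symmetric decomposition of
\[
\so_N\oplus\so_N,\qquad\fsl_N,\qquad\gl_N\oplus\fsl_N,\qquad\so_{2N},\qquad\fsp_{2N}.
\]
Let $g\in\mathfrak p\tensor\mathfrak p$ be the symmetric invariant tensor, and write $z_{jk}=z_j-z_k$. Consider
\[
\Psi=\operatorname{Pf}\big(g_{jk}/z_{jk}\big)\in(\mathfrak p^{\tensor n})^\fk .
\]
The Casimir acts on $\mathfrak p$ by $2(\tau-s)$. Put $\hbar=1/(2\tau-2s)$, so that $u=\hbar\tau=\frac12+s\hbar$. We claim that $\partial_1\Psi=\hbar\sum_k\Omega_{1k}\Psi/z_{1k}$. In a term of the Pfaffian which pairs $1$ with $j$, the summand $k=j$ gives the derivative, since $\hbar\Omega_{1j}g_{1j}=-g_{1j}$. For another pair $\{k,l\}$ in this term, put $K_{1jkl}=\Omega_{1k}g_{1j}g_{kl}=-\Omega_{1l}g_{1j}g_{kl}$. The summands $k$ and $l$ contribute
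\[
\frac{K_{1jkl}}{z_{1j}z_{kl}}\Big(\frac1{z_{1k}}-\frac1{z_{1l}}\Big)=\frac{K_{1jkl}}{z_{1j}z_{1k}z_{1l}}.
\]
The three pairings of $\{1,j,k,l\}$ then cancel, because $K_{1jkl}+K_{1klj}+K_{1ljk}=0$ is the Jacobi identity on $\mathfrak p$. This proves the claim.

In terms of matchings, $\Psi$ is non-zero and independent of $N$. So it solves $KZ(\hbar,\frac12+s\hbar)$ for infinitely many $\hbar$, and hence for all $\hbar$. It is rational and antisymmetric, so it spans the sign representation. By Proposition~\ref{KD}, this is a composition factor of $H$.

Next let $\hbar$ be real, irrational and small. Then $|q|=|\theta|=1$, and reflecting diagrams defines a braid invariant Hermitian form on the span of the tangles from $\one$ to $2n$ points. As $\hbar\to0$ we have $|\delta|\to\infty$ and $q-q^{-1}=O(1/|\delta|)$. Smoothing a crossing adds at most one component, so the skein relation shows that a fixed link with $c$ components has value $O(|\delta|^c)$. The Gram matrix of the basis in Proposition~\ref{skeinFacts}(1) is therefore $\delta^n(1+O(1/|\delta|))$, which is definite for small $\hbar$. So $H$ is unitary, and the sign representation is a quotient of $H$ for infinitely many $q$.

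The last property says that the images of the operators $1+R_{j,j+1}$ fail to span $H$. This is the vanishing of certain minors, which are rational functions of $q$ with poles only at zero and at roots of unity. It therefore holds for every $q$ which is not a root of unity.
\end{proof}

By these two lemmas $\Hom(\one\to B)$ is the polynomial ring $\C[\omega]$, and so the invariants of $B/(\omega-1)$ are $\C$.

\begin{definition}
The \textbf{free fermion algebra} $\F$ is the quotient of $B/(\omega-1)$ by its maximal ideal.
\end{definition}

This is a quantum subgroup. The map $W\to\F$ is injective, since $\omega\mapsto1$. By Corollary~\ref{unique}, $\F=\bigoplus_{\gamma\in\Gamma}\F^\gamma$ is multiplicity free, with labels in $Y_s$. Note that every label of charge zero has size divisible by four.

\subsection{Decomposition and Subalgebras}

\begin{lemma}\label{allLabels}
Every label in $Y_s$ occurs in $\F$.
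\end{lemma}
\begin{proof}
Let $U\subset V_1\tensor V_2$ be any simple summand of $W$, where $V_1,V_2\in\{V,V^*\}$, and let $(\psi,\psi')$ be a dual pair in $\F$ with $\psi:U\to\F$. Bending one strand of each gives module maps
\[
v:\F\tensor V_1\to\F\tensor V_2^*,\qquad v':\F\tensor V_2^*\to\F\tensor V_1 .
\]
The composite $v'v$ corresponds to a map $V_1\tensor V_1^*\to\F^0$. As $\F^0$ has no labels of size two, $v'v$ is a scalar. Closing it up gives $\psi\psi'\circ\coev=1$, so this scalar is non-zero and $v$ is injective.

We now induct on the size of $\nu\in Y_s$. If $\nu\ne\emptyset$, we can remove two boxes from $\nu$ to reach a label $\mu\in Y_s$. For a suitable $U$ there is then an intermediate label $\kappa$ with $V_\kappa\subset V_\mu\tensor V_1$ and $V_\nu\subset V_\kappa\tensor V_2$. Apply $v$ to the copy of $V_\kappa$ in $V_\mu\tensor V_1\subset\F\tensor V_1$. We obtain a label $\nu'$ occurring in $\F$, with the same charge as $\nu$, such that $V_{\nu'}\subset V_\kappa\tensor V_2$. Labels of the same charge have the same twist, so $\nu'=\nu$ by Lemma~\ref{twists}.
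\end{proof}

\begin{lemma}\label{generate}
Let $(\xi,\xi')$ be a dual pair in $\F$ of label $\lambda\ne\emptyset$ and charge $\gamma$. Then the image of $\xi\xi'$ generates $\F^0$, and $\xi\F^\beta=\F^{\beta+\gamma}$ for all $\beta\in\Gamma$.
\end{lemma}
\begin{proof}
The second claim holds because $\xi\F$ is a non-zero ideal. For the first, choose a simple summand $U$ of $W$ such that $V_\lambda\tensor U$ has a summand of size $|\lambda|$, and let $(\psi,\psi')$ be a corresponding dual pair. By commutativity, the image of $\psi\psi'$ generates $\F^0$. It is the sum of $\one$ and some simple objects of charge zero and size four.

Suppose that the image of $\xi'\xi$ has no summand of size four. Then
\[
\cor{\xi'\xi\psi\psi'}=\cor{\xi'\xi}\tensor\cor{\psi\psi'},
\]
and both factors are non-degenerate pairings. It follows that $\xi\psi:V_\lambda\tensor U\to\F$ is injective. By commutativity, the double braiding on $V_\lambda\tensor U$ is then the identity. This contradicts Lemma~\ref{twists}.

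So the image of $\xi'\xi$, which is also the image of $\xi\xi'$, contains a label of charge zero and size four. When $s=\pm1$ there is only one such label. When $s=0$ there are two, namely $((2),(1,1))$ and its dual. In this case, reversing all orientations is a braided autoequivalence of $\Sk$ which dualizes labels and preserves $\F$ up to isomorphism. It swaps $\xi$ and $\xi'$ up to scalars, so both labels occur. In every case the image of $\xi\xi'$ contains the image of $\psi\psi'$, since $\F$ is multiplicity free.
\end{proof}

\section{Connecting the Quantum Subgroups and the Free Fermion Algebras}

\subsection{The Classification}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (1) is contained in Corollary~\ref{unique}, and Lemma~\ref{allLabels} gives the decomposition of $\F$. Each $\F^H$ contains a dual of each of its fields, so it is a quantum subgroup. It remains to show that a quantum subgroup $A\neq\one$ is isomorphic to some $\F^H$.

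\emph{Step 1: Comparing correlators.} Let $(\phi,\phi')$ be a dual pair in $A$ of label $\lambda\neq\emptyset$. By Corollary~\ref{unique} and Lemma~\ref{allLabels}, there is a dual pair $(\xi,\xi')$ in $\F$ with the same label, and
\[
\cor{(\phi\phi')^r}=\cor{(\xi\xi')^r}\ne0\qquad\text{for all }r.
\]
A braid which exchanges the first and third positions multiplies the left side by $1$ or $-1$ according to the parity of $\phi$, and likewise on the right. So $\phi$ and $\xi$ have the same parity. Call a word in $\phi,\phi'$ \textbf{balanced} if both letters occur equally often. By Lemma~\ref{fields}(1), every balanced word in $\phi,\phi'$ has the same correlator as the corresponding word in $\xi,\xi'$.

\emph{Step 2: The underlying object.} Let $H\subset\Gamma$ be the set of charges occurring in $A$. It is closed under negation by Lemma~\ref{fields}(2). It is closed under addition, because $\cor{\phi_1'\phi_1\phi_2\phi_2'}\neq0$ shows that a product of two fields is non-zero. So $H$ is a cyclic group, and we may choose $\phi$ in Step 1 so that its charge $\gamma$ generates $H$.

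Let $\nu\in Y_s$ have charge $a\gamma$, with $a\in\Z$. By Lemma~\ref{generate}, $V_\nu\subset\F$ lies in the image of a word $w$ in which the number of letters $\xi$ exceeds the number of letters $\xi'$ by $a$. Likewise $V_\nu^*$ lies in the image of a word $w'$ with excess $-a$. The word $ww'$ is balanced, and its correlator is non-zero on the $\nu$-isotypic part of the source of $w$. By Step 1 the same is true in $A$, so $V_\nu$ occurs in $A$. Both algebras are multiplicity free, so $A\cong\F^H$ as objects.

\emph{Step 3: The multiplication.} We define an object $Z$ with maps to $A$ and to $\F^H$.
\begin{itemize}
\item If $H=0$, let $Z=V_\lambda\tensor V_\lambda^*$, with the maps $\phi\phi'$ and $\xi\xi'$.
\item If $H$ is infinite, let $Z=V_\lambda\oplus V_\lambda^*$, with the maps $(\phi,\phi')$ and $(\xi,\xi')$. Unbalanced words have non-zero charge, so their correlators vanish.
\item If $H=\Z/2\Z$, then $W$ is simple and self dual, and it occurs in $A$ by Step 2. Take $Z=V_\lambda=W$, and rescale so that $\phi'=\phi$ and $\xi'=\xi$. Words of odd length have non-zero charge, so their correlators vanish.
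\end{itemize}
In each case we obtain maps of superalgebras $f:T(Z)\to A$ and $f':T(Z)\to\F^H$ from the tensor algebra. By Step 1 we have $\varepsilon f=\varepsilon f'$, and by Lemma~\ref{generate} the map $f'$ is onto. The ideal $f'(\ker f)$ lies in $\ker\varepsilon$, so it is zero. Thus the subalgebra $f(T(Z))$ of $A$ surjects onto $\F^H$. By Step 2 this subalgebra is all of $A$, and the surjection is an isomorphism.
\end{proof}

\subsection{The Clifford BMW Supercategories}

We use two results of Bergquist \cite{B}. First, if $q^8\neq1$, then the endomorphism algebra of $n$ strands in $CW_q(\sigma,\epsilon)$ has dimension $2^n(2n-1)!!$ for all $n\geq0$. Second, there are $2^n(2n-1)!!$ paths of length $2n$ on the Young graph from the empty diagram to a doubled strict partition.

\begin{proposition}\label{CW}
Suppose that $q$ is not a root of unity and that $\theta=\sigma\ii q^{-\epsilon}$. Then $CW_q(\sigma,\epsilon)$ is the extension corresponding to $\F$. In particular, it has no non-zero negligible morphisms.
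\end{proposition}
\begin{proof}
By its defining relations and the case $n=0$ above, $CW_q(\sigma,\epsilon)$ is an extension of the Kauffman category. Its odd dot is invertible, and so is not negligible. By Theorem~\ref{thmB}, the quotient by the negligible morphisms corresponds to $\F$, which is the only quantum subgroup with a non-zero odd part. The path count, transposed if $s=-1$, gives $\dim\Hom(V^{\tensor2n}\to\F)=2^n(2n-1)!!$. So the quotient map is an isomorphism.
\end{proof}

In \cite{B}, non-degeneracy of the trace was obtained outside an unspecified countable set of $q$. Proposition~\ref{CW} shows that this set contains only roots of unity.

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Subsection~\ref{background}, $\overline{\mathcal D}$ is the category of free modules over a quantum subgroup. By Theorem~\ref{thmB}, this quantum subgroup is $\one$, or else $\theta=\sigma\ii q^{-\epsilon}$ and it is $\F$ or its even part $\F^0$. Now apply Proposition~\ref{CW}.
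\end{proof}

Among the parameters with $q$ not a root of unity, only the curves $\theta=\pm q^n$ remain. There the skein categories are not semisimple, and one meets further extensions such as the quantum isomeric supercategory \cite{Savage}, in which the strand is negligible. Our argument stops at these curves because the denominator $m$ equals one for every choice of logarithms. It would be interesting to have a classification which includes them.

\end{document}
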